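\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\bz}{\mathbf z}
\newcommand{\bh}{\mathbf h}
\newcommand{\bj}{\mathbf j}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\cut}[1]{\lVert #1\rVert_{\square}}
\newcommand{\norm}[2]{\lVert #1\rVert_{#2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Disc}{\operatorname{disc}}
\newcommand{\Pstar}{\mathcal P^{*}}

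\title{Hereditary quasirandomness with variable edge probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yue recently proved the conjecture of Conlon, Fox and Sudakov that
if every vertex subset of a graph contains the number of copies of
\(H\) predicted by a constant edge probability \(p\), with normalized
error \(\delta\), then the edge discrepancy is \(O(\delta)\).
We replace the constant by an arbitrary symmetric matrix \(P\) with
entries in \([p,1]\). The linear bound persists for every \(H\) when
the rows of \(P\) form boundedly many clusters, as in a stochastic
block model, and for every \(P\) when \(H\) is triangle-free.
For all \(H\) and \(P\) we prove the bound
\(O_{H,p,\eps}(\delta^{1/2-\eps})\). The exponent \(1/2\) is best
possible, and no graph containing a triangle admits an exponent
above \(2/3\) for all \(p\). The optimal exponent is \(2/3\) for
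\(K_3\) and \(1/2\) for larger cliques. For the triangle, the linear
bound holds uniformly in \(P\) exactly when \(p>3-2\sqrt2\).
\end{abstract}

\maketitle

\section{Introduction}

Let \(H\) be a simple graph with \(r\) vertices and \(m\ge1\) edges,
and let \(p\in(0,1)\). A \emph{\(p\)-target} is a symmetric
\(n\times n\) matrix \(P\) whose entries, including the diagonal
ones, lie in \([p,1]\). We regard the entries as edge probabilities
and compare them with a simple graph \(G\) on \([n]\).
For \(S\subseteq[n]\), write \(N_H(G[S])\) for the number of
injective homomorphisms from \(H\) to \(G[S]\). The count predicted
by \(P\) is
\[
 h_P(S)=\sum_{\varphi\colon V(H)\to S}\ \prod_{uv\in E(H)}
 P(\varphi(u),\varphi(v)).
\]
The graph \(G\) has property \(\Pstar_{H,P}(\delta)\) if
\begin{equation}\label{eq:hereditary}
 \bigl|N_H(G[S])-h_P(S)\bigr|\le\delta n^r
 \qquad\text{for every }S\subseteq[n].
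\end{equation}
With \(e_G(A,B)\) denoting the number of adjacent pairs in
\(A\times B\), its discrepancy from the target is
\[
 \Disc_P(G)=\frac1{n^2}\max_{A,B\subseteq[n]}
 \Bigl|e_G(A,B)-\sum_{x\in A,\,y\in B}P(x,y)\Bigr|.
\]

For \(P\equiv p\) we have \(h_P(S)=p^m|S|^r\), and small discrepancy
means quasirandomness in the sense of Chung, Graham and
Wilson~\cite{CGW}. In this case Simonovits and S\'os~\cite{SS} showed
that the discrepancy tends to zero with \(\delta\), and
Janson~\cite{Janson} gave a proof through graph limits. Conlon, Fox
and Sudakov~\cite{CFS} obtained a polynomial bound, proved a linear
bound for cliques, and conjectured one for every \(H\).
He~\cite{He} proved a linear bound under a stronger hypothesis, with
a separate set for each vertex of \(H\).
Yue~\cite[Theorem~1.1]{Yue} then settled the conjecture: for a
constant target, \eqref{eq:hereditary} implies
\(\Disc_P(G)\le C(H,p)\delta\).

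We extend Yue's theorem to nonconstant targets. For \(\eta>0\), let
\(k_\eta(P)\) be the least number of classes into which the rows of
\(P\) can be divided so that rows in the same class are at
\(\ell^1\) distance at most \(\eta n\).

\begin{theorem}\label{thm:linear}
For every graph \(H\) with an edge and every \(p\in(0,1)\), there are
\(C,\eta>0\) such that, for all \(n\ge1\) and \(\delta\ge0\), every
\(p\)-target \(P\), and every graph \(G\) on \([n]\),
\[
 \Pstar_{H,P}(\delta)\quad\Longrightarrow\quad
 \Disc_P(G)\le C\,k_\eta(P)\,\delta.
\]
If \(H\) is triangle-free, the factor \(k_\eta(P)\) can be omitted.
\end{theorem}

A constant target has \(k_\eta(P)=1\), so this includes the linear
bound of~\cite{Yue}. Our proof uses neither that bound nor the
Simonovits--S\'os theorem. A block model with \(k\) classes, of any
sizes, has \(k_\eta(P)\le k\). The parameter is also bounded for
targets of bounded rank, and for targets sampled from a fixed
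continuous function on \([0,1]^2\).

One would like to omit \(k_\eta(P)\) for every \(H\). This turns out
to be impossible, but the loss is essentially at most a square root.
Call \(\alpha>0\) \emph{admissible for \(H\)} if for every
\(p\in(0,1)\) there is \(C=C(H,p,\alpha)\) such that
\(\Pstar_{H,P}(\delta)\) implies \(\Disc_P(G)\le C\delta^\alpha\) for
all \(n\), \(\delta\), \(G\) and all \(p\)-targets \(P\).

\begin{theorem}\label{thm:exponents}
Let \(H\) be a graph with an edge.
\begin{enumerate}
\item[(a)] Every \(\alpha\in(0,1/2)\) is admissible for \(H\).
\item[(b)] If \(H\) contains a triangle, no \(\alpha>2/3\) is
admissible. If every edge of \(H\) lies in at least two triangles, no
\(\alpha>1/2\) is admissible.
\item[(c)] The exponent \(2/3\) is admissible for \(K_3\), and
\(1/2\) is admissible for \(K_r\) when \(r\ge4\).
\end{enumerate}
\end{theorem}

Thus the exponent \(1\) is admissible exactly when \(H\) is
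triangle-free. For every other \(H\), the supremum of the admissible
exponents lies in \([1/2,2/3]\), and both endpoints occur. The
examples in part~(b) use small values of \(p\). For the triangle we
also locate the value of \(p\) at which linearity breaks down.

\begin{theorem}\label{thm:threshold}
Let \(p\in(0,1)\). There is \(C=C(p)\) such that
\(\Pstar_{K_3,P}(\delta)\) implies \(\Disc_P(G)\le C\delta\) for all
graphs \(G\) and \(p\)-targets \(P\) if and only if \(p>3-2\sqrt2\).
\end{theorem}

Some positivity assumption on the target is needed, since triangle
counts cannot distinguish two bipartite graphs. No lower bound on
the degrees or local densities of \(G\) is assumed.

Nonconstant densities have been studied through global counts.
Lov\'asz and S\'os~\cite{LS} showed that finitely many subgraph
densities force a given block model, and Grzesik, Kr\'al' and
Pikhurko~\cite{GKP} reduced the size of the graphs required. The
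inverse counting lemma~\cite{BCLSV} treats arbitrary graphons. In
these results the counted graphs grow with the number of blocks or
with the desired accuracy, whereas we count one fixed graph in all
subsets. The recent work of Li and Liu~\cite{LL} and of Wang, Wang
and Yue~\cite{WWY} concerns rooted and partite counts at constant
density. We know of no earlier quantitative bound under
\eqref{eq:hereditary} for nonconstant targets.

\medskip
\noindent\textbf{Proof overview.}
We take from~\cite{Yue} the use of polarization, averaged rooted
counts and Grothendieck's inequality. Let \(X\) be the difference
between the adjacency kernel and \(P\). The two-root count controls
the pointwise product \(X\Phi\), where \(\Phi(x,y)\) is the density
with which the edge \(xy\) extends to a copy of \(H\) in \(P\). It
does so up to a remainder that is harmless against test kernels with
small rows and columns. After a change of vertex measure, these are
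the only tests that matter. The linear bounds follow whenever
multiplication by \(1/\Phi\) is bounded in the cut norm.

Although \(\Phi\ge p^{m-1}\), this can fail when \(H\) has a
triangle. The failure is analogous to the Wiener--Pitt phenomenon
for measure algebras, whose quantitative form was studied by
Nikolski~\cite{Nikolski}, and this analogy guides our examples. For
the square-root bound we weight the remaining \(r-2\) vertices so
that the multiplier becomes \(1\) minus a kernel whose powers detect
only concentration on small rectangles. We then pass to an extremal
rectangle, in the spirit of the density increment in~\cite{CFS}.

Section~\ref{sec:tools} sets up the norms and rooted counts.
Section~\ref{sec:local} proves the local estimate and its linear
consequences, and Section~\ref{sec:root} treats arbitrary targets.
Section~\ref{sec:global} deduces the upper bounds for graphs.
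Section~\ref{sec:sharp} contains the examples.

\section{Rooted counts and multiplier estimates}\label{sec:tools}

\subsection{Norms}

All probability spaces are finite, and all atoms have positive mass.
A kernel is a real function of two variables. Products and powers of
kernels are \emph{pointwise}, \(\ip KL=\int KL\), and
\((f\otimes g)(x,y)=f(x)g(y)\).

An \emph{elementary product} is a function
\(f_1\otimes\dots\otimes f_l\) with all \(|f_i|\le1\). For a function
\(K\) of \(l\) variables, let \(\cut K\) be the maximum of
\(|\ip KF|\) over elementary products \(F\). For \(l=2\), this is
between one and four times the maximum of \(|\int_{A\times B}K|\).
Let \(\norm K\wedge\) be the least value of \(\sum|c_i|\) over
representations \(K=\sum c_iF_i\) by elementary products. Finally,
for a kernel put
\[
 \gamma(K)=\min\bigl\{\max_x\norm{u_x}{}\max_y\norm{v_y}{}:
 K(x,y)=\ip{u_x}{v_y}\bigr\},
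\]
where the vectors lie in a real Hilbert space. Both \(\gamma\) and
\(\norm\cdot\wedge\) are submultiplicative norms that dominate the
supremum norm, and \(\gamma(f\otimes g)=\norm f\infty\norm g\infty\).
We have
\begin{equation}\label{eq:groth}
 \cut{KQ}\le\cut K\norm Q\wedge,
 \qquad \norm K\wedge\le2\gamma(K).
\end{equation}
The first inequality is immediate. The second is Grothendieck's
inequality, whose real constant is less than \(2\);
see~\cite{Pisier}.

If \(e\) is a pair of variables, \(K(e)\) denotes the kernel \(K\)
evaluated at that pair. If \(b\) is a product of kernels bounded by
one, placed on pairs other than \(e\), then fixing the variables
outside \(e\) gives the usual counting estimate
\begin{equation}\label{eq:counting}
 \cut{K(e)\,b}\le\cut K.
\end{equation}

\begin{lemma}\label{lem:blocks}
Let \(K\ge c>0\) be a kernel on a space divided into \(k\) classes.
Suppose that each product of two classes contains a point
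\((x_0,y_0)\) such that \(\gamma(K-K(x_0,y_0))\le c/2\) on that
product. Then \(\gamma(1/K)\le2k/c\).
\end{lemma}

\begin{proof}
A geometric series gives \(\gamma(1/K)\le2/c\) on each block. Realize
the \(k^2\) factorizations in mutually orthogonal spaces, with
vectors of squared norm at most \(2/c\). For each row and each
column, add its \(k\) vectors.
\end{proof}

The \emph{covariance} of a family of vectors \((v_y)\), indexed by a
probability space, is the operator
\(\Sigma\lambda=\int\ip\lambda{v_y}v_y\,dy\). No mean is subtracted.

\begin{lemma}\label{lem:spectral}
Let \(\Pi\) be the projection onto the eigenspaces of \(\Sigma\) with
eigenvalue greater than \(\tau>0\). The family \(((I-\Pi)v_y)\) has
covariance of norm at most \(\tau\). Every \(\lambda\) in the range
of \(\Pi\) can be written as \(\int\theta(y)v_y\,dy\), where
\[
 \norm\theta2\le\tau^{-1/2}\norm\lambda{},\qquad
 \norm\theta\infty\le\tau^{-1}\norm\lambda{}\max_y\norm{v_y}{}.
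\]
\end{lemma}

\begin{proof}
The first assertion is clear. For the second, take
\(\theta(y)=\ip{\Sigma^{-1}\lambda}{v_y}\), so that
\(\norm\theta2^2=\ip{\Sigma^{-1}\lambda}\lambda\).
\end{proof}

\subsection{The two-root identity}

From now on, \(W\colon\Omega^2\to[0,1]\) and
\(P\colon\Omega^2\to[p,1]\) are symmetric kernels on
\((\Omega,\mu)\). Write
\(t(H,V;f)=\int\prod_{uv\in E(H)}V(x_u,x_v)\prod_uf(x_u)\), and set
\[
 X=W-P,\qquad d=\cut X,\qquad
 \xi=\max_{0\le f\le1}\bigl|t(H,W;f)-t(H,P;f)\bigr|.
\]
Positive constants \(c,C\) depend only on \(H\), \(p\) and any
subscripts, and may change from line to line.

Place a uniformly random labelled copy \(H'\) of \(H\) on \(r\)
variables, which we call \(x_1,\dots,x_r\), or \(x,y,\bz\) with
\(\bz=(z_1,\dots,z_{r-2})\). Each pair is an edge of \(H'\) with
probability \(\kappa=m/\binom r2\). For a symmetric kernel \(V\),
define
\[
 \Psi_V=\E\prod_{e\in E(H')}V(e),\qquad
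 D_V(x,y,\bz)=\E\Bigl[\prod_{e\in E(H')\setminus\{xy\}}V(e)
 \Bigm| xy\in E(H')\Bigr].
\]
Put \(\Delta=\kappa^{-1}(\Psi_W-\Psi_P)\) and
\(\Phi(x,y)=\int D_P\,d\bz\). The function \(\Delta\) is symmetric,
so
\[
 r!\,\ip\Delta{f_1\otimes\dots\otimes f_r}
 =\sum_{I\subseteq[r]}(-1)^{r-|I|}
 \Bigl\langle\Delta,\Bigl(\sum_{i\in I}f_i\Bigr)^{\otimes r}\Bigr\rangle.
\]
Applying this to the positive and negative parts of the \(f_i\) gives
\begin{equation}\label{eq:polar}
 \cut\Delta\le C\xi.
\end{equation}
For fixed \(\bz\), each product in \(D_V\) is a function of \(x\)
times a function of \(y\). Hence the symmetric kernel \(\Phi\)
satisfies \(p^{m-1}\le\Phi\le1\) and \(\gamma(\Phi)\le1\).

Change the edges of \(H'\) from \(P\) to \(W\) one at a time,
beginning with \(xy\) if it is present. This gives
\begin{equation}\label{eq:telescope}
 \Delta=X(x,y)D_P+\sum_{e\ne xy}X(e)\,b_e,
\end{equation}
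where \(b_e\) is an average of products of \([0,1]\)-valued kernels
on pairs other than \(e\).

\begin{lemma}\label{lem:tworoot}
We have \(X\Phi=E+R\), where \(E,R\) are symmetric,
\(\cut E\le C\xi\), and \(R=R_1+R_2\) with
\[
 \int\norm{R_1(x,\cdot)}2\,dx+\int\norm{R_2(\cdot,y)}2\,dy\le Cd.
\]
\end{lemma}

\begin{proof}
Take \(E=\int\Delta\,d\bz\). By \eqref{eq:telescope}, \(R\) is the
sum of the kernels \(R_e=-\int X(e)b_e\,d\bz\) over \(e\ne xy\).
Suppose that \(y\notin e\), so that \(e=\{a,z_i\}\) for some variable
\(a\ne y\). Let \(J\) be any kernel with \(\norm{J(x,\cdot)}2\le1\)
for all \(x\).

Multiply one of the products in \(b_e\) by \(J(x,y)\), and integrate
over the variables outside \(e\). The result is
\(\ip{u_a}{v_{z_i}}\), where \(v_{z_i}\) is the product of the
factors involving \(z_i\), and \(u_a\) is \(J\) times the other
factors. Both vectors have \(L^2\) norm at most one. By
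\eqref{eq:groth}, \(|\ip{R_e}J|\le2d\), and therefore
\(\int\norm{R_e(x,\cdot)}2\,dx\le2d\). These terms form \(R_1\).
The remaining pairs avoid \(x\), and the same argument with \(x,y\)
exchanged places them in \(R_2\).
\end{proof}

\section{The general local estimate}\label{sec:local}

The pair \((W,P)\) is \emph{\(\eps\)-flat} if there are constants
\(q_W\in[0,1]\) and \(q_P\in[p,1]\) such that \(W-q_W\) and \(P-q_P\)
have norm at most \(\eps\) as integral operators on \(L^2(\mu)\).
We say that a statement holds \emph{for flat pairs} if it holds for
all \(\eps\)-flat pairs, for some \(\eps=\eps(H,p)>0\).
Section~\ref{sec:global} shows that every pair becomes flat after a
bounded change of measure.

\begin{proposition}\label{prop:local}
For flat pairs, every kernel \(Q\) with \(\norm Q\infty\le p^{1-m}\)
satisfies
\[
 d\le C\bigl((1+\gamma(Q))\,\xi+\cut{X(1-Q\Phi)}\bigr).
\]
\end{proposition}

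Call a kernel \(J\) \emph{\(\eps\)-thin} if \(\gamma(J)\le1\) and
each of its rows and columns has \(L^2\) norm at most \(\eps\). Let
\(\cN_\eps\) be the maximum of \(|\ip XJ|\) over such kernels.

\begin{lemma}\label{lem:thin}
Every \(\eps\)-flat pair satisfies \(d\le C(\xi+\cN_\eps)\), with
\(C\) independent of \(\eps\).
\end{lemma}

\begin{proof}
Write \(a\approx b\) if \(|a-b|\le C(\xi+\cN_\eps)\). For
\(0\le t\le1\), put \(V_t=(1-t)P+tW\) and \(q_t=(1-t)q_P+tq_W\).
Given functions \(\bh=(h_1,\dots,h_{r-2})\) bounded by one, define
the symmetric kernel
\[
 \Theta_\bh(x,y)=\int_0^1\!\int D_{V_t}(x,y,\bz)
 \prod_ih_i(z_i)\,d\bz\,dt.
\]
Fixing \(\bz\) shows that
\(\gamma(\Theta_\bh)\le\prod_i\norm{h_i}1\). Differentiating
\(\Psi_{V_t}\) in \(t\) and using \eqref{eq:polar}, we obtain, for
\(|f_i|\le1\),
\begin{equation}\label{eq:derivative}
 \sum_{i<j}\bigl\langle X,(f_i\otimes f_j)\,
 \Theta_{(f_l)_{l\ne i,j}}\bigr\rangle
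 =\ip\Delta{f_1\otimes\dots\otimes f_r}\approx0.
\end{equation}

Let \(\theta_\bh(x)\) be obtained from \(\Theta_\bh(x,y)\) by
replacing every edge factor at \(y\) with \(q_t\). Replacing all edge
factors gives the number \(\bar\theta_\bh=c_0\prod_i\int h_i\), where
\(c_0=\int_0^1q_t^{m-1}\,dt\). Make these replacements one at a time.
With the other variables fixed, each error applies the operator
\(V_t-q_t\), of norm at most \(\eps\), to a function bounded by one.
Thus
\begin{equation}\label{eq:rows}
 \max_x\norm{\Theta_\bh(x,\cdot)-\theta_\bh(x)}2\le m\eps,
 \qquad \norm{\theta_\bh-\bar\theta_\bh}2\le m\eps.
\end{equation}
Write \(\theta_g\) for \(\theta_{(g,\one,\dots,\one)}\). Since
\(V_t,q_t\ge(1-t)p\), both \(\theta_\one\) and \(c_0\) are at least
\(p^{m-1}/m\).

Call \(f\) \emph{small} if \(\norm f\infty\le C\) and
\(\norm f2\le C\eps\). We first claim that
\begin{equation}\label{eq:small}
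 \ip X{f\otimes g}\approx0
 \qquad\text{whenever \(f\) is small and \(|g|\le1\).}
\end{equation}
Apply \eqref{eq:derivative} to \((f,g,\one,\dots,\one)\), rescaling
\(f\) if necessary. If \(f\) is among the weights \(\bh\), then
\(\gamma(\Theta_\bh)\le C\eps\), so the term is \(\approx0\). In each
other term, \(f(x)f_j(y)(\Theta_\bh(x,y)-\theta_\bh(x))\) is a
bounded multiple of a thin kernel: its rows are controlled by
\eqref{eq:rows} and its columns by \(\norm f2\). Hence
\[
 \ip X{f\theta_\one\otimes g}+(r-2)\ip X{f\theta_g\otimes\one}
 \approx0.
\]
Taking \(g=\one\) and replacing \(f\) by \(f/\theta_\one\) proves
\eqref{eq:small} for \(g=\one\). The second term above is then
\(\approx0\) for every \(g\), and the same replacement proves the
claim.

By \eqref{eq:rows} and symmetry,
\(\Theta_\bh(x,y)-\theta_\bh(x)-\theta_\bh(y)+\bar\theta_\bh\) is a
bounded multiple of a thin kernel, and
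\(\theta_\bh-\bar\theta_\bh\) is small. Using \eqref{eq:small} and
the symmetry of \(X\), we may therefore replace each \(\Theta_\bh\)
in \eqref{eq:derivative} by \(\bar\theta_\bh\). This leaves
\[
 \sum_{i<j}\ip X{f_i\otimes f_j}\prod_{l\ne i,j}\int f_l\approx0.
\]
Substitute in turn \((\one,\dots,\one)\), \((f,\one,\dots,\one)\) and
\((f,g,\one,\dots,\one)\), for arbitrary \(|f|,|g|\le1\). We find
successively that \(\ip X{\one\otimes\one}\), \(\ip X{f\otimes\one}\)
and \(\ip X{f\otimes g}\) are \(\approx0\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
For an \(\eps\)-thin \(J\), Lemma~\ref{lem:tworoot} gives
\[
 \ip XJ=\ip E{QJ}+\ip R{QJ}+\ip{X(1-Q\Phi)}J.
\]
Bound the first and last terms by \eqref{eq:groth}, and the middle
term by Cauchy--Schwarz in each row of \(R_1\) and each column of
\(R_2\). We get
\(\cN_\eps\le C(\gamma(Q)\xi+\eps d+\cut{X(1-Q\Phi)})\).
Insert this in Lemma~\ref{lem:thin}, and choose \(\eps\) small enough
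to absorb the term \(C\eps d\).
\end{proof}

\begin{corollary}\label{cor:linear}
The following statements hold for flat pairs.
\begin{enumerate}
\item[(a)] If \(\Omega\) has a partition into \(k\) classes within
which the rows of \(P\) are at \(L^2\) distance at most
\(p^{m-1}/(2m)\), then \(d\le Ck\xi\).
\item[(b)] If \(H\) is triangle-free, then \(d\le C\xi\).
\item[(c)] If \(H=K_3\) and \(p>3-2\sqrt2\), then \(d\le C\xi\).
\end{enumerate}
\end{corollary}

\begin{proof}
We take \(Q=1/\Phi\), so it suffices to bound \(\gamma(1/\Phi)\).

(a) On the block containing \((x_0,y_0)\), replace each factor
\(P(x,z_i)\) in \(\Phi\) by \(P(x_0,z_i)\), and likewise at \(y\).
Each error is an inner product in \(L^2(\mu^{r-2})\) of a vector
depending on \(x\) and a vector depending on \(y\). One has norm at
most \(p^{m-1}/(2m)\) and the other has norm at most one. Thus
Lemma~\ref{lem:blocks} applies with \(c=p^{m-1}\).

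(b) Suppose that \(xy\) and \(z_iz_j\) are edges of \(H'\). The edges
between these two pairs form a matching, so we may assume that
\(xz_j\) and \(yz_i\) are absent. With the other \(z\)-variables
fixed, replacing \(P(z_i,z_j)\) by \(q_P\) causes an error
\[
 \int u_x(z_i)\,(P-q_P)(z_i,z_j)\,v_y(z_j)\,dz_i\,dz_j,
 \qquad |u_x|,|v_y|\le1,
\]
whose \(\gamma\)-norm is at most \(\eps\). After all such
replacements, the integral has the form \(q_P^{l}a(x)^ia(y)^j\),
where \(a(x)=\int P(x,z)\,dz\), because \(x\) and \(y\) have no
common neighbour in \(H'\). Divide \(\Omega\) into at most
\(\lceil1/\eps\rceil\) classes on which \(a\) varies by at most
\(\eps\). On every block, \(\gamma(\Phi-\Phi(x_0,y_0))\le3m\eps\).
Lemma~\ref{lem:blocks} applies if \(\eps\) is a sufficiently small
constant.

(c) Put \(u_x=P(x,\cdot)/a(x)-\one\), so that
\(\Phi(x,y)=a(x)a(y)(1+\ip{u_x}{u_y})\). Integrating
\((1-P)(P-p)\ge0\) along a row gives
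\[
 \norm{u_x}2^2\le\frac{(1-a(x))(a(x)-p)}{a(x)^2}
 \le\frac{(1-p)^2}{4p}<1.
\]
The geometric series for \((1+\ip{u_x}{u_y})^{-1}\) therefore has
bounded \(\gamma\)-norm.
\end{proof}

\section{Local estimates for arbitrary targets}\label{sec:root}

The main result of this section is the following bound.

\begin{proposition}\label{prop:root}
For flat pairs, \(d\le C_\alpha\xi^\alpha\) for every
\(\alpha\in(0,1/2)\).
\end{proposition}

By Corollary~\ref{cor:linear}(b), we may assume that \(s=r-2\) is
positive. We first isolate the pair \(xy\) in \eqref{eq:telescope}
without integrating over \(\bz\). Put
\(D=D_P\prod_{e\ne xy}\Phi(e)\), where the product is over all pairs
of variables except \(xy\).

\begin{lemma}\label{lem:isolate}
We have \(X(x,y)D=\cE+\cR\), where \(\cut\cE\le C\xi\) and
\(|\cR|\le\sum_{e\ne xy}|R(e)|\).
\end{lemma}

\begin{proof}
Multiply \eqref{eq:telescope} by \(\prod_{e\ne xy}\Phi(e)\), and
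substitute \(X(e)\Phi(e)=E(e)+R(e)\) in each term of the sum. The
terms containing \(\Delta\) or \(E\) have cut norm at most \(C\xi\),
by \eqref{eq:groth}--\eqref{eq:polar} and \(\gamma(\Phi)\le1\). The
other terms form \(\cR\).
\end{proof}

Set \(F_0=\Phi\) and \(F_1=P\Phi\). These kernels take values in
\([p^m,1]\), and \(pF_0\le F_1\le F_0\). Grouping the terms of \(D\)
by the neighbourhood of \(y\) gives
\begin{equation}\label{eq:D}
 D=\sum_{a\in\{0,1\}^s}\omega_a(x,\bz)\prod_{i=1}^sF_{a_i}(y,z_i),
 \qquad\omega_a\ge0,\quad c\le\sum_a\omega_a\le1.
\end{equation}
Until the end of the proof of Lemma~\ref{lem:recover}, the variables
\(x\) and \(y\) have arbitrary distributions \(\nu_1,\nu_2\) on
subsets of \(\Omega\). The \(z_i\) keep the distribution \(\mu\), and
the function \(D\) is unchanged. No constant depends on
\(\nu_1,\nu_2\).

\subsection{Weights on the remaining vertices}

Call a kernel \emph{\(\tau\)-diffuse} if it equals
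\(\ip{u_x}{v_y}\) for vectors of norm at most one such that
\((v_y)\) has covariance of norm at most \(\tau\). Such a kernel has
\(L^2\) norm at most \(\tau^{1/2}\). Weighted direct sums show that
the \(\tau\)-diffuse kernels form a convex set. Moreover, if
\(\norm{w_y}{}\le1\), then \((v_y\otimes w_y)\) also has covariance
of norm at most \(\tau\). Indeed, for an orthonormal basis \((e_i)\),
\[
 \Bigl\langle v_y\otimes w_y,\sum_i\lambda_i\otimes e_i\Bigr\rangle^2
 \le\sum_i\ip{v_y}{\lambda_i}^2.
\]
In particular, diffuseness survives multiplication by a kernel of
\(\gamma\)-norm at most one.

The next lemma constructs substitutes for the kernels \(P^j/\Phi\)
whose \(\gamma\)-norm is polynomial in \(1/\tau\).

\begin{lemma}\label{lem:onevariable}
Let \(k\ge1\) and \(0<\tau\le1\). There are a set
\(Z\subseteq\Omega\) with \(\mu(Z)\ge1/2\) and kernels
\(g_0(y,z),\dots,g_k(y,z)\), vanishing for \(z\notin Z\), such that:
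\begin{enumerate}
\item[(i)] \(\gamma(g_j)\le C_k\tau^{-2}\) for all \(j\);
\item[(ii)] for every \(y\) and all real \(c_0,\dots,c_k\),
\[
 \Bigl\|\sum_jc_jg_j(y,\cdot)\Bigr\|_2
 \le p^{-m}\max_{p\le t\le1}\Bigl|\sum_jc_jt^j\Bigr|;
\]
\item[(iii)] the residuals \(\one_Z-F_0g_0\) and
\(F_1g_j-F_0g_{j+1}\) \((j<k)\), viewed as families in \(L^2(\mu)\)
indexed by \(y\), have covariance of norm at most \(C_k\tau\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(A\) be a positive semidefinite operator on \(L^2(\mu)\), to be
chosen below. Fix \(y\), regard \(F_a=F_a(y,\cdot)\) as a
multiplication operator, and put
\[
 M_a=I+A^{1/2}F_aA^{1/2},\qquad
 v_j=(M_0^{-1}M_1)^jM_0^{-1}A^{1/2}\one,\qquad g_j=A^{1/2}v_j.
\]
The norm \(|v|=\ip{M_0v}v^{1/2}\) dominates both \(\norm v2\) and
\(p^{m/2}\norm{A^{1/2}v}2\). Since
\(|v_0|^2=\ip\one{g_0}\le p^{-m/2}|v_0|\), we have
\(|v_0|\le p^{-m/2}\). As \(pM_0\le M_1\le M_0\), the operator
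\(M_0^{-1}M_1\) is self-adjoint for \(|\cdot|\), with spectrum in
\([p,1]\). This proves (ii) and gives \(\norm{v_j}2\le p^{-m/2}\).

The residuals \(\varrho_0=\one-F_0g_0\) and
\(\varrho_{j+1}=F_1g_j-F_0g_{j+1}\) have norm at most \(2p^{-m}\).
The equations \(M_0v_0=A^{1/2}\one\) and \(M_0v_{j+1}=M_1v_j\) read
\begin{equation}\label{eq:residual}
 A^{1/2}\varrho_0=v_0,\qquad A^{1/2}\varrho_{j+1}=v_{j+1}-v_j.
\end{equation}
Now let \(y\) vary, and let \(\Sigma(A)\) be the sum of the
covariances of \(\varrho_0,\dots,\varrho_k\). It is continuous in
\(A\), and its trace is at most \(b=4(k+1)p^{-2m}\). Brouwer's fixed
point theorem, on the positive semidefinite operators of trace at
most \(b\tau^{-2}\), gives \(A\) with \(A=\tau^{-2}\Sigma(A)\). For
this choice, \eqref{eq:residual} yields
\[
 \tr\bigl(\Sigma(A)^2\bigr)
 =\tau^2\sum_j\int\norm{A^{1/2}\varrho_j(y,\cdot)}2^2\,dy
 \le C_k\tau^2.
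\]
Thus each residual family has covariance of norm at most
\(C_k\tau\).

Let \(Z=\{z:\sum_l\int\varrho_l(y,z)^2\,dy\le2b\}\). Markov's
inequality gives \(\mu(Z)\ge1/2\). By \eqref{eq:residual},
\(g_j=A(\varrho_0+\dots+\varrho_j)\), that is,
\[
 g_j(y,z)=\tau^{-2}\sum_l\int
 \Bigl\langle\sum_{i\le j}\varrho_i(y,\cdot),\varrho_l(y',\cdot)
 \Bigr\rangle\,\varrho_l(y',z)\,dy'.
\]
This is an inner product in the variables \((l,y')\), and it proves
(i) for \(z\in Z\). Finally, multiply every \(g_j\) by \(\one_Z(z)\).
Property (ii) is preserved, and the residuals in (iii) are
\(\one_Z\varrho_j\).
\end{proof}

\begin{lemma}\label{lem:weight}
For \(0<\tau\le1\), there are a function \(Q(x,y,\bz)\) and a
\(\tau\)-diffuse kernel \(S\) such that
\[
 \norm Q\wedge\le C\tau^{-4r},\qquad\int DQ\,d\bz=1-C_1S,
\]
where \(C_1\) depends only on \(H\) and \(p\).
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:onevariable} with an integer \(k=k(H,p)\) chosen
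below. For \(\bj\in\{0,\dots,k\}^s\), let
\(u_y^\bj=\bigotimes_i(F_0g_{j_i})(y,\cdot)\in L^2(\mu^s)\). Take
\(\Pi\) from Lemma~\ref{lem:spectral}, at level \(\tau\), for this
family indexed by \((y,\bj)\) with \(\bj\) uniform.

For \(t\in[p,1]^s\), let \(B_x(t)\) be multiplication by
\(\sum_a\omega_a(x,\cdot)t^a\) followed by \(\Pi\), acting on the
range of \(\Pi\). By \eqref{eq:D}, \(cI\le B_x(t)\le I\), where \(c\)
does not depend on \(k\). Define vector-valued polynomials
\[
 \sum_\bj\lambda_x^\bj t^\bj=\sum_{l<k}(I-B_x(t))^l\,\Pi\one,
 \qquad
 \sum_\bj e_x^\bj t^\bj=(I-B_x(t))^k\,\Pi\one.
\]
Applying \(B_x(t)\) to the first gives the polynomial identity
\begin{equation}\label{eq:polynomial}
 \sum_{a,\bj}\Pi\bigl(\omega_a(x,\cdot)\lambda_x^\bj\bigr)t^{\bj+a}
 =\Pi\one-\sum_\bj e_x^\bj t^\bj.
\end{equation}

Put \(L(x,y)=\sum_\bj\ip{e_x^\bj}{u_y^\bj}\). The polynomial
\(\sum_\bj e_x^\bj t^\bj\) has norm at most \((1-c)^k\) on
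\([p,1]^s\). Expand it in products of the Chebyshev polynomials of
\([p,1]\). By the cosine integral formula, its coefficients have norm
at most \(2^s(1-c)^k\). The corresponding combinations of the
\(u_y^\bj\) have norm at most \(p^{-ms}\), by
Lemma~\ref{lem:onevariable}(ii). Hence
\[
 \gamma(L)\le(k+1)^s2^sp^{-ms}(1-c)^k.
\]
Fix \(k\) so that this is at most \(2^{-s-1}\).

Let \(Q_0=\sum_\bj\lambda_x^\bj(\bz)\prod_ig_{j_i}(y,z_i)\). Each
\(\lambda_x^\bj\) has norm at most \(C\). By
Lemma~\ref{lem:spectral}, it is an average of the product functions
\(u_{y'}^{\bj'}\), with coefficients that depend on \(x\) and are
bounded by \(C/\tau\). Lemma~\ref{lem:onevariable}(i) and
\eqref{eq:groth} now give \(\norm{Q_0}\wedge\le C\tau^{-1-4s}\).

Write \(\equiv\) for equality up to a bounded multiple of a
\(\tau\)-diffuse kernel. Then
\[
\begin{aligned}
 \int DQ_0\,d\bz
 &=\sum_{a,\bj}\Bigl\langle\omega_a(x,\cdot)\lambda_x^\bj,
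   \bigotimes_i(F_{a_i}g_{j_i})(y,\cdot)\Bigr\rangle\\
 &\equiv\sum_{a,\bj}
   \ip{\Pi(\omega_a(x,\cdot)\lambda_x^\bj)}{u_y^{\bj+a}}
 =\ip{\Pi\one}{u_y^{\mathbf 0}}-L
 \equiv\mu(Z)^s-L.
\end{aligned}
\]
Both congruences use Lemma~\ref{lem:onevariable}(iii), one tensor
factor at a time, and Lemma~\ref{lem:spectral} to insert or remove
\(\Pi\). The equality between them follows by comparing coefficients
in \eqref{eq:polynomial}. Since \(\gamma(L)\le\mu(Z)^s/2\), the
reciprocal of \(\mu(Z)^s-L\) has \(\gamma\)-norm at most \(2^{s+1}\).
Take \(Q=Q_0/(\mu(Z)^s-L)\).
\end{proof}

\subsection{Powers of diffuse kernels}

Fix \(0<\beta<1/4\). We measure the concentration of a kernel on
small rectangles by
\[
 \Lambda(Y)=\max_{A,B\ne\varnothing}
 \frac{\cut{Y\one_{A\times B}}}{(\nu_1(A)\nu_2(B))^{1/2+\beta}}.
\]
The next lemma is close in spirit to the relation between large
eigenvalues and small nonexpanding sets found by Arora, Barak and
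Steurer~\cite{ABS}.

\begin{lemma}\label{lem:powers}
If \(|Y|\le1\), \(0<\tau\le1\), and \(S\) is \(\tau\)-diffuse, then
for every integer \(j\ge0\),
\[
 \cut{YS^{2^j}}\le C_{\beta,j}\,\tau^{\beta/2}\Lambda(Y)
 +\tau^{(1+\beta)^j/2}.
\]
\end{lemma}

\begin{proof}
For any \(f\) and \(0\le g\le1\), decomposition into level sets gives
\begin{equation}\label{eq:levels}
\begin{aligned}
 \cut{Y(f\otimes g)}
 &\le\Lambda(Y)\int_0^\infty\nu_1(|f|>t)^{1/2+\beta}\,dt
 \int_0^1\nu_2(g>t)^{1/2+\beta}\,dt\\
 &\le C_\beta\Lambda(Y)\norm f2\norm g1^{1/2+\beta},
\end{aligned}
\end{equation}
by the inequalities of Chebyshev and Jensen.

We use induction on \(j\). The case \(j=0\) follows from
\(\norm S2\le\tau^{1/2}\). For the step, write \(S=\ip{u_x}{v_y}\) as
in the definition of diffuseness. Apply Lemma~\ref{lem:spectral} to
\((v_y\otimes v_y)\) at level \(\tau^{1+\beta}\). This gives
\(S^2=S'+T\), where \(S'\) is \(\tau^{1+\beta}\)-diffuse and
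\[
 T(x,y)=\ip{\Pi(u_x\otimes u_x)}{v_y\otimes v_y}
 =\int\theta(x,y')\ip{v_{y'}}{v_y}^2\,dy',
\]
with \(\norm{\theta(x,\cdot)}2\le\tau^{-(1+\beta)/2}\). For each
\(y'\), the function \(y\mapsto\ip{v_{y'}}{v_y}^2\) takes values in
\([0,1]\) and has mean at most \(\tau\). By \eqref{eq:levels},
\[
 \cut{YT}\le C_\beta\Lambda(Y)\tau^{1/2+\beta}
 \int\norm{\theta(\cdot,y')}2\,dy'
 \le C_\beta\tau^{\beta/2}\Lambda(Y).
\]
The difference \(S^{2^{j+1}}-(S')^{2^j}\) is \(T\) times a kernel of
\(\gamma\)-norm at most \(2^j\). The result follows from
\eqref{eq:groth} and the induction hypothesis for \(S'\).
\end{proof}

\begin{lemma}\label{lem:recover}
Let \(0<\sigma\le1\) and \(|Y|\le1\). Suppose that
\(Y(x,y)D=\cE'+\cR'\), where \(\cut{\cE'}\le\sigma\) and
\(\int|\cR'|\,d\bz\le\rho\) for all \(x,y\). Then
\[
 \cut Y\le C_\beta\bigl(\sigma^{-\beta}\rho+\sigma^{1/2-2\beta}\bigr).
\]
\end{lemma}

\begin{proof}
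We may assume that \(\sigma\) is small in terms of \(H,p,\beta\).
Choose \(A\times B\) attaining \(\Lambda(Y)\), and put
\(v=\nu_1(A)\nu_2(B)\). Condition \(\nu_1\) on \(A\) and \(\nu_2\) on
\(B\). By maximality, both the cut norm and the \(\Lambda\)-norm of
\(Y\) for the new measures equal
\(\ell=v^{-1/2+\beta}\Lambda(Y)\). In particular, \(\ell\le1\). The
new cut norm of \(\cE'\) is at most \(\sigma/v\).

Apply Lemma~\ref{lem:weight} to the new measures with
\(\tau=\sigma^{\beta/(4r)}\). Choose \(j\) with
\((1+\beta)^j\ge8r/\beta\). We have the identity
\[
 Y=\sum_{i<2^j}(C_1S)^i\int(\cE'+\cR')Q\,d\bz+Y(C_1S)^{2^j}.
\]
Since \(\norm Q\infty\le\norm Q\wedge\le C\sigma^{-\beta}\),
Lemma~\ref{lem:powers} and \eqref{eq:groth} imply
\[
 \ell\le C_\beta\bigl(\sigma^{1-\beta}/v+\sigma^{-\beta}\rho
 +\tau^{\beta/2}\ell+\sigma\bigr).
\]
The third term can be absorbed, and the fourth is at most the first.
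Using also \(\ell\le1\), we obtain for the original measures
\[
 \cut Y\le\Lambda(Y)=v^{1/2-\beta}\ell
 \le C_\beta\bigl(\sigma^{-\beta}\rho
 +v^{1/2-\beta}\min\{1,\sigma^{1-\beta}/v\}\bigr).
\]
The last term in parentheses is at most
\(\sigma^{(1-\beta)(1/2-\beta)}\le\sigma^{1/2-2\beta}\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:root}]
We may assume that \(d>0\) and that \(\xi\) is small. Let
\(\sigma\in(0,1)\) be any number at least as large as both \(\xi\)
and the bound \(C\xi\) in Lemma~\ref{lem:isolate}. Let \(w\) be the
probability density proportional to \(d+\norm{R(x,\cdot)}1\). Since
\(\norm R1\le Cd\), we have \(w\ge c\) for a constant \(c\le1\), and
\[
 \int|\cR|\,d\bz\le Cd\,w(x)w(y).
\]
For an integer \(k\ge1\), take \(\nu_1=\nu_2=w\mu\) and multiply the
identity in Lemma~\ref{lem:isolate} by
\(c^22^{-k}(1-\Phi)^k/(w\otimes w)\). We have \(\gamma(1-\Phi)\le2\)
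and \(0\le1-\Phi\le1-p^{m-1}\), so Lemma~\ref{lem:recover} applies.
In terms of \(\mu\), its conclusion is
\[
 \cut{X(1-\Phi)^k}\le C_\beta\bigl(
 \sigma^{-\beta}(1-p^{m-1})^kd+2^k\sigma^{1/2-2\beta}\bigr).
\]
Choose \(k=\lceil2\beta p^{1-m}\ln(1/\sigma)\rceil\), and apply
Proposition~\ref{prop:local} with \(Q=\sum_{i<k}(1-\Phi)^i\). Here
\(0\le Q\le p^{1-m}\), \(\gamma(Q)\le2^k\), and
\(1-Q\Phi=(1-\Phi)^k\). It follows that
\[
 d\le C_\beta\bigl(\sigma^\beta d
 +\sigma^{1/2-2\beta-2\beta p^{1-m}}\bigr).
\]
Fix \(\beta\) so that the last exponent is at least \(\alpha\). For
small \(\sigma\) the first term can be absorbed. Letting \(\sigma\)
decrease to \(C\xi\) completes the proof.
\end{proof}

\subsection{Stronger estimates for complete graphs}

For a clique, the sum \eqref{eq:D} has one term, and a weight
independent of \(y\) suffices. All variables again have distribution
\(\mu\).

\begin{proposition}\label{prop:clique}
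For flat pairs, \(d\le C\xi^{2/3}\) if \(H=K_3\), and
\(d\le C\xi^{1/2}\) if \(H=K_r\) with \(r\ge4\).
\end{proposition}

\begin{proof}
Write \(D=\omega_x(\bz)\prod_iF_1(y,z_i)\), with
\(c\le\omega_x\le1\). By Lemma~\ref{lem:tworoot}, there is a set
\(Z\) with \(\mu(Z)\ge1/2\) on which
\(\norm{R_1(z,\cdot)}2+\norm{R_2(\cdot,z)}2\le Cd\). Then
\(\norm{R\one_{Z\times Z}}2\le Cd\) and
\(\int\norm{\one_ZR(x,\cdot)}2\,dx\le Cd\). As \(R\) is symmetric,
there is a function \(\rho\ge0\) with
\begin{equation}\label{eq:cliqueR}
 \norm{\one_{Z^s}\cR(x,y,\cdot)}2\le\rho(x)+\rho(y),
 \qquad\int\rho\le Cd.
\end{equation}

Let \(0<\tau\le1\), put \(u_y=(\one_ZF_1(y,\cdot))^{\otimes s}\), and
take \(\Pi\) from Lemma~\ref{lem:spectral} at level \(\tau\). Since
\(\omega_x\ge c\), there is \(\lambda_x\) in the range of \(\Pi\)
with \(\Pi(\omega_x\lambda_x)=\Pi\one\) and
\(\norm{\lambda_x}2\le C\). It is supported on \(Z^s\). With
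\(b(y)=\ip\one{u_y}\ge c\), we have
\[
 \int D\lambda_x\,d\bz
 =b(y)+\ip{\omega_x\lambda_x-\one}{(I-\Pi)u_y}=b(y)(1-S(x,y)),
\]
where \(\gamma(S)\le C\) and \(\norm S2^2\le C\tau\).

Regard \(\lambda\) as a function of \((x,\bz)\). The bound on
\(\norm\theta\infty\) in Lemma~\ref{lem:spectral} gives
\(\norm\lambda\wedge\le C/\tau\). When \(r=3\), the function
\(\lambda\) is a kernel, and the bound on \(\norm\theta2\) gives
\(\norm\lambda\wedge\le2\gamma(\lambda)\le C\tau^{-1/2}\).

For an \(\eps\)-thin \(J\), integrate the identity of
Lemma~\ref{lem:isolate} against \(J(1+S)\lambda_x(\bz)/b(y)\). By
\eqref{eq:groth} and \eqref{eq:cliqueR},
\[
 |\ip X{J(1-S^2)}|\le C(\xi\norm\lambda\wedge+\eps d).
\]
Thus \(\cN_\eps\le C(\xi\norm\lambda\wedge+\tau+\eps d)\). For small
\(\eps\), Lemma~\ref{lem:thin} yields
\(d\le C(\xi\norm\lambda\wedge+\tau)\). Take \(\tau=\xi^{2/3}\) if
\(r=3\) and \(\tau=\xi^{1/2}\) otherwise. If \(\xi=0\), let
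\(\tau\to0\).
\end{proof}

\section{From local estimates to finite graphs}\label{sec:global}

We remove the flatness assumption by moving most of the measure onto
a regular part of \(\Omega\). The argument combines the cylinder
regularity of Duke, Lefmann and R\"odl~\cite{DLR} with Ramsey's
theorem, as in Conlon and Fox~\cite{CF}. A fixed fraction of the
original measure is kept, so that no vertex is lost.

\begin{lemma}\label{lem:flat}
For every \(\eps\in(0,1)\) there is \(K=K(\eps)\) such that every
pair \((W,P)\) is \(\eps\)-flat for some probability measure \(\nu\)
with \(K^{-1}\mu\le\nu\le K\mu\).
\end{lemma}

\begin{proof}
Put \(\zeta=\eps^2/5\), and let \(T\) be large in terms of \(\zeta\).
Write \(\mu_S\) for \(\mu\) conditioned on \(S\). Call a box
\(S_1\times\dots\times S_T\) \emph{regular} if, for all \(i<j\), each
of \(W,P\) is within \(\zeta\) of its mean in the cut norm of
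\(\mu_{S_i}\times\mu_{S_j}\).

For a partition \(\mathcal B\) of \(\Omega^T\) into boxes, consider
\[
 \sum_{V\in\{W,P\}}\sum_{i<j}
 \norm{\E[V(x_i,x_j)\mid\mathcal B]}2^2\le T^2.
\]
Start with the trivial partition. If the irregular boxes have total
measure at least \(1/2\), split each into at most four boxes
according to two sign functions witnessing its irregularity. The sum
increases by at least \(\zeta^2/2\). The process therefore stops, and
some regular box has measure at least
\(\frac124^{-2T^2/\zeta^2}\). Each of its sides has at least this
measure.

By Ramsey's theorem, there is \(I\subseteq[T]\) with
\(|I|\ge1/\zeta\) such that the means of \(W\) on \(S_i\times S_j\),
for distinct \(i,j\in I\), are within \(\zeta\) of some
\(q_W\in[0,1]\), and those of \(P\) are within \(\zeta\) of some
\(q_P\in[p,1]\). Let
\[
 \nu=\zeta\mu+\frac{1-\zeta}{|I|}\sum_{i\in I}\mu_{S_i}.
\]
For \(V\in\{W,P\}\), the \(\nu\)-cut norm of \(U=V-q_V\) is at most
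\(5\zeta\): the terms with \(i\ne j\) contribute \(2\zeta\), those
with \(i=j\) contribute \(\zeta\), and those involving \(\mu\)
contribute \(2\zeta\). Finally, every eigenvalue \(\lambda\) of the
integral operator of \(U\) satisfies
\(\lambda^2\le\norm U{\infty\to1}\norm U{1\to\infty}
\le\cut U\le\eps^2\).
\end{proof}

\begin{lemma}\label{lem:finite}
If \(G\) satisfies \(\Pstar_{H,P}(\delta)\) and \(W\) is its
adjacency kernel on the uniform space \([n]\), then
\(\xi\le C\delta\).
\end{lemma}

\begin{proof}
As in~\cite[Lemma~4.1]{Yue}, given \(0\le f\le1\), include each
vertex \(x\) in a random set \(S\) independently with probability
\(f(x)\). The expectations of \(N_H(G[S])\) and \(h_P(S)\) differ
from \(n^rt(H,W;f)\) and \(n^rt(H,P;f)\) only through the
noninjective maps. There are at most \(\binom r2n^{r-1}\) of these,
so \(\xi\le\delta+r(r-1)/n\).

To remove the last term, put \(F(S)=h_P(S)-N_H(G[S])\) and take
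\(f\equiv1/2\). The injective maps cancel in
\[
 2^r\,\E F(S)-F([n])
 =\sum_{\varphi\colon V(H)\to[n]}
 \bigl(2^{r-|\varphi(V(H))|}-1\bigr)
 \prod_{uv\in E(H)}P(\varphi(u),\varphi(v)).
\]
At least \(n^{r-1}\) maps are noninjective, so the right side is at
least \(p^mn^{r-1}\). The left side is at most
\((2^r+1)\delta n^r\). Hence \(1/n\le C\delta\).
\end{proof}

\begin{proof}[Proof of the upper bounds in
Theorems~\ref{thm:linear}--\ref{thm:threshold}]
Choose \(\eps=\eps(H,p)\) small enough for all the statements about
flat pairs. Apply Lemma~\ref{lem:flat} to the adjacency kernel of
\(G\) and the target \(P\), with \(\mu\) uniform. Absorbing the
densities into the vertex weights, and using Lemma~\ref{lem:finite},
gives
\[
 \Disc_P(G)\le d_\mu\le K^2d_\nu,\qquad
 \xi_\nu\le K^r\xi_\mu\le C\delta.
\]
Rows of \(P\) at distance at most \(\eta\) in \(L^1(\mu)\) are at
distance at most \((K\eta)^{1/2}\) in \(L^2(\nu)\). With
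\(\eta=K^{-1}(p^{m-1}/(2m))^2\), Corollary~\ref{cor:linear} proves
Theorem~\ref{thm:linear} and the sufficiency in
Theorem~\ref{thm:threshold}. Propositions~\ref{prop:root}
and~\ref{prop:clique} prove parts (a) and (c) of
Theorem~\ref{thm:exponents}.
\end{proof}

\section{Sharpness and parameter dependence}\label{sec:sharp}

The linear order in Theorem~\ref{thm:linear} is already optimal for
constant targets~\cite{CFS,Yue}. For the remaining claims, examples
with kernels suffice. Indeed, given \((\Omega,\mu,W,P)\), replace
each point \(x\) by \((\mu(x)+o(1))n\) vertices, blow up \(P\)
accordingly, and sample the edges of \(G\) independently from \(W\).
By Hoeffding's inequality and a union bound over pairs of sets, \(G\)
is within \(o(1)\) of the blow-up of \(W\) in cut norm with high
probability. By \eqref{eq:counting}, it then satisfies
\(\Pstar_{H,P}(\xi+o(1))\), while \(\Disc_P(G)\ge d/4-o(1)\). A bound
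\(\Disc_P(G)\le C\delta^\alpha\) thus implies \(d\le4C\xi^\alpha\).

\subsection{The exponents}

\begin{proof}[Proof of Theorem~\ref{thm:exponents}(b)]
Let \(t_e\) be the number of triangles of \(H\) containing the edge
\(e\), and put \(\pi(t)=\sum_{e\in E(H)}t^{t_e}\). This polynomial is
nonconstant, so it has a complex root \(t_0\notin(0,\infty)\). If all
\(t_e\ge2\), take \(t_0=0\). Fix an integer \(K\ge2|3/4-t_0|\) and a
large \(N=2^\ell\). Let \(L\) tend to infinity through even integers,
and put \(M=(N-1)^{L/2}\). Implied constants depend on \(H,K,N\) but
not on \(L\).

\emph{A kernel almost annihilated by \(\pi\).}
Let \(A\) be the disjoint union of \(A_1=(\mathbb F_2^\ell)^L\) and
\(A_2=(\mathbb F_2^\ell\setminus\{0\})^L\), each uniformly weighted
with total mass \(1/2\). On the uniform space
\(Z=[L]\times\mathbb F_2^\ell\times[K]\), define
\[
 w_x(i,a,l)=
 \begin{cases}
 \frac12+\frac12KN\,\one[x_i=a,\ l=1],&x\in A_1,\\[2pt]
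 \frac12+K\,\one[x_i\cdot a=1,\ l=1],&x\in A_2.
 \end{cases}
\]
Each \(w_x\) has mean one and values in \([1/2,KN]\). Put
\(\phi(x,y)=\ip{w_x}{w_y}\), so that \(\gamma(\phi)=O(1)\). On
\(A_1\times A_2\), let \(k=k(x,y)\) count the indices \(i\) with
\(x_i\cdot y_i=1\). Then
\[
 \phi-t_0=\frac34+\frac{Kk}{2L}-t_0=\frac K{2L}(k+b),
 \qquad b=\frac{2L}K\Bigl(\frac34-t_0\Bigr).
\]
Here \(|b|\le L\), and \(b\) has a fixed argument off the negative
real axis. The complex kernel \(Y=(-1)^kb/(k+b)\) is therefore
bounded. Since \(k\) is binomial with parameters \(L\) and \(1/2\),
partial fractions give
\[
 |\E Y|=2^{-L}\prod_{i=1}^L\frac i{|i+b|}
 \ge2^{-L}\binom{2L}L^{-1}\ge8^{-L}.
\]
Let \(X_0\) be the real or imaginary part of \(Y\), whichever has the
larger absolute mean. Extend it symmetrically to \(A^2\), with zeros
on \(A_1^2\cup A_2^2\). Then \(\cut{X_0}\ge8^{-L}/4\).

The kernel \((-1)^k\) is a tensor power of a Hadamard matrix with one
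column removed, and its operator norm is \((N-1)^{-L/2}=1/M\). Since
\(Y(\phi-t_0)=(3/4-t_0)(-1)^k\), it follows from \eqref{eq:groth}
that
\begin{equation}\label{eq:annihilate}
 \cut{X_0\pi(\phi)}=O(1/M),\qquad\text{and}\qquad
 \cut{X_0\phi}=O(1/M)\quad\text{if }t_0=0.
\end{equation}

\emph{The pair \((W,P)\).}
On the product space \(\Omega=[M]\times A\times Z^M\), put
\[
\begin{aligned}
 P\bigl((j,x,z),(j',x',z')\bigr)&=c\,w_x(z'_j)\,w_{x'}(z_{j'}),\\
 X\bigl((j,x,z),(j',x',z')\bigr)&=c'\,\one[j=j']\,X_0(x,x'),
\end{aligned}
\]
and \(W=P+X\). Here \(c=1/(2K^2N^2)\), and \(c'>0\) is independent of
\(L\) and small enough that \(|X|\le c/4\). Thus
\(c/4\le P\le1/2\), \(0\le W\le1\), and
\begin{equation}\label{eq:lowerd}
 d\ge\frac{c'}{4M}8^{-L}=\frac{c'}4M^{-1-6/\log_2(N-1)}.
\end{equation}

Fix \(0\le f\le1\), and expand \(t(H,P+X;f)-t(H,P;f)\). A term with
at least two factors \(X\) requires two independent coincidences
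among the labels \(j\), so it is \(O(M^{-2})\). For the term with
\(X\) on the single edge \(e=uv\), condition on all \((j_i,x_i)\) and
integrate the \(z\)-coordinates. The term equals
\(c'c^{m-1}I_e/M\), where
\[
 I_e=\E\Bigl[X_0(x_u,x_v)\prod_{i\in V(H)}\Gamma_i\Bigr],\qquad
 \Gamma_i=\E_z\Bigl[f(j_i,x_i,z)\prod_{l\in N_{H-e}(i)}
 w_{x_l}(z_{j_l})\Bigr].
\]
The variables \(j_i,x_i\) are independent, except that \(j_u=j_v\).

\emph{The general case.}
Write \(h=\sum_{I\subseteq[M]}h_I\) for the orthogonal (Hoeffding)
decomposition of a function on \(Z^M\). The random set
\(J=\{j_l:l\in N_{H-e}(i)\}\) is independent of \((j_i,x_i)\), and it
contains any given nonempty set with probability at most \(r/M\). For
\(h=f(j_i,x_i,\cdot)\), this gives
\[
 \E_J\bigl\|\E[h\mid z_J]-\E h\bigr\|_2^2
 =\sum_{I\ne\varnothing}\Pr(I\subseteq J)\norm{h_I}2^2\le\frac rM.
\]
We may therefore replace \(f\) in every \(\Gamma_i\) by its mean
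\(\bar f(j_i,x_i)\) over \(z\), changing \(I_e\) by \(O(M^{-1/2})\).
With probability \(1-O(1/M)\), the only coincidence of labels is
\(j_u=j_v\). The product of the \(w\)'s in \(\Gamma_i\) then has mean
\(\phi(x_u,x_v)\) if \(i\) is adjacent to both \(u\) and \(v\), and
mean one otherwise. Consequently,
\[
 \sum_eI_e=\Bigl(\int f\Bigr)^{r-2}\,
 \E_j\ip{X_0\pi(\phi)}{\bar f(j,\cdot)\otimes\bar f(j,\cdot)}
 +O(M^{-1/2}).
\]
By \eqref{eq:annihilate}, \(\xi=O(M^{-3/2})\).

\emph{Two triangles on every edge.}
Let \(i_1,i_2\) be common neighbours of \(u,v\), put \(j=j_u\), and
condition on \((j_l,x_l)\) for all \(l\ne u,v\). For
\(i\in\{i_1,i_2\}\), we have
\(\Gamma_i=\E_z[h^i(z)w_{x_u}(z_j)w_{x_v}(z_j)]\), where \(h^i\) is
bounded and does not depend on \(j,x_u,x_v\). Hence
\[
 \Gamma_i=(\E h^i)\,\phi(x_u,x_v)+\Gamma_i',\qquad
 |\Gamma_i'|=O\bigl(\norm{h^i_{\{j\}}}2\bigr).
\]
For fixed \(j\), all the factors \(\Gamma_l\) and \(\Gamma_i'\) have
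bounded \(\gamma\)-norm as kernels in \((x_u,x_v)\). Expand
\(\Gamma_{i_1}\Gamma_{i_2}\) in \(I_e\). The three terms containing
\(\phi\) are \(O(1/M)\), by \eqref{eq:annihilate} and
\eqref{eq:groth}. The fourth is bounded by a constant times
\[
 \frac1M\sum_j\norm{h^{i_1}_{\{j\}}}2\norm{h^{i_2}_{\{j\}}}2=O(1/M).
\]
Thus \(\xi=O(M^{-2})\).

Let \(L\to\infty\), keeping \(p=c/4\) fixed. By \eqref{eq:lowerd}, an
admissible exponent satisfies \(\frac32\alpha\le1+6/\log_2(N-1)\) in
the general case, and \(2\alpha\le1+6/\log_2(N-1)\) in the second
case. Since \(N\) can be arbitrarily large, both assertions follow.
\end{proof}

\subsection{The threshold for triangles}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:threshold}]
Let \(p\le3-2\sqrt2\), so that \(\sigma^2=(1-p)^2/(4p)\ge1\). Give
\(A=\{p,1\}^L\) the product measure with \(\Pr(x_i=1)=p/(1+p)\). Then
\(x_i=a(1+\sigma u_i)\), where \(a=2p/(1+p)\) and the \(u_i\) are
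independent with mean zero and variance one. For \(-1<\theta<0\), let
\(T\) be the operator on \(L^2(A)\) that multiplies
\(\prod_{i\in I}u_i\) by \(\theta^{|I|}\). It is a self-adjoint
contraction fixing \(\one\), so its kernel \(X_0\) has cut norm one.

Let \(\Omega=A\sqcup[L]\), where \(A\) has total mass \(L^{-1/2}\)
and the remaining mass is uniform on \([L]\). Put
\(P(x,i)=P(i,x)=x_i\) for \(x\in A\) and \(i\in[L]\), and \(P=1/2\)
elsewhere. Let \(X=c'X_0\) on \(A^2\) and \(X=0\) elsewhere, with
\(c'>0\) so small that \(0\le P+X\le1\). Then \(d=c'/L\). By
\eqref{eq:counting}, triangles with three vertices in \(A\)
contribute at most \(3L^{-1/2}d\) to \(\xi\). Adding those with two
vertices in \(A\), we get
\[
 \frac\xi d\le3L^{-1/2}+3\max_{f\colon A\to[0,1]}
 \frac1L\sum_i|\ip{x_if}{T(x_if)}|.
\]
Write \(f=f_i+u_if_i'\), where \(f_i,f_i'\) do not depend on \(x_i\).
Both have \(L^2\) norm at most one. Since \(T\) is a tensor product
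of contractions and \(\ip{x_i}{Tx_i}=a^2(1+\theta\sigma^2)\),
\[
 |\ip{x_if}{T(x_if)}|\le|1+\theta\sigma^2|+3\norm{Tf_i'}2.
\]
Parseval's identity gives
\(\sum_i\norm{Tf_i'}2^2\le\max_{k\ge1}k\theta^{2k-2}\), which is
independent of \(L\). Therefore
\(\limsup_{L\to\infty}\xi/d\le3|1+\theta\sigma^2|\). As
\(\sigma^2\ge1\), the right side can be made arbitrarily small with
\(-1<\theta<0\). No linear bound is possible.
\end{proof}

Some questions remain. We do not know whether the endpoint \(1/2\) is
admissible for every \(H\). For a graph other than \(K_3\) that
contains a triangle and has an edge in fewer than two triangles, we
have only located the optimal exponent in \([1/2,2/3]\). Finally, our
constants grow rapidly as \(p\to0\) because of Lemma~\ref{lem:flat},
and we have not tried to optimize them.

\end{document}
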